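\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\title{Exact signs of the intermediate fermion-4 interactions and fermion mass generation of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fermion-4 vertex of the effective average action of QCD is studied without truncation, assuming a positive gauge-fixed measure. The vertex is a covariance. Hence each of the 10 Fierz-complete couplings has a fixed sign at any gauge coupling, mass and scale. In the pointlike flow of the mass, 5 kinds generate mass and 5 kinds degenerate it. The 4 kinds allowed by chiral symmetry all generate it. The net effect is settled by an exact sum rule with only positive terms, and an infrared fixed point at finite dimensionless mass is excluded. In the basis singled out by the signs, the Fierz-complete pointlike flow of massless QCD is a monotone dynamical system. This proves that it has a single critical gauge coupling for all $N_c\ge3$ and $N_f\ge2$, also when the coupling runs. The critical coupling is bounded from both sides, and the conformal window of this flow is obtained analytically.
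\end{abstract}

\maketitle

\section{Introduction}

Beyond the lowest orders, even the sign of a quantum correction is hard to obtain, and a sign found in one approximation may change in the next. It is therefore useful to know which signs hold in the full theory.

The functional renormalization group equation \cite{Wetterich} is exact, but it is solved by truncation. In QCD the truncations are built around the fermion-4 interactions, which are induced by gluon exchange and feed back into the fermion mass.

Li and Luo \cite{LL} inserted the one-loop fermion-4 interactions into the flow as an intermediate effective action. Of their 6 operators, 4 generated mass and 2 degenerated it, and the net effect at large dimensionless mass was degeneration. For $N_f>33/2$ their flows ended at a fixed point with finite dimensionless mass. Their approximation did not produce a conformal window.

Much larger truncations have been studied. The Fierz-complete pointlike flow of massless QCD was derived in \cite{GJW}, and it gives a window above $N_f\approx10$ for three colors \cite{GJ}. Its critical coupling is known in closed form when one channel is kept, and numerically otherwise \cite{BFG,KT}. Flows with 10 channels and massive quarks are solved in \cite{FHPT,Wang}. Bosonized flows place the end of chiral symmetry breaking near $N_f=9.6$ \cite{GPP} and, most recently, near $8.5$ \cite{PG}. These results rest on a truncation and on numerical integration.

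Exact information comes from positivity of the measure and $\gamma_5$-hermiticity \cite{Weingarten,VW,NL}. These imply inequalities between hadron masses, and a bound on the correlation length of the gauge-fixed quark propagator \cite{LT}. For disordered electrons it is also familiar that averaging produces quartic couplings which are variances \cite{Ludwig}. We borrow both ideas and apply them to the one-particle-irreducible (1PI) vertex of the regulated theory.

We obtain the exact signs of all 10 couplings (Result 1) and the exact net effect on the mass (Result 3). The net effect is generation, and this is already so in the approximation of \cite{LL} when $2N_f\ge N_c$ (Result 2). The signs then lead to a proof of the global flow pattern of the equations of \cite{GJW,GJ} (Result 4). To our knowledge the signs of the 1PI couplings and the monotonicity of this flow have not been noticed before.

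Section \ref{sec:scheme} sets up the scheme. Section \ref{sec:QCD} derives the signs and the flow equations. Section \ref{sec:mass} treats the net effect and the flow patterns, and section \ref{sec:conclusion} concludes. The longer algebra is in the appendix.

\section{Calculation scheme}\label{sec:scheme}

The gauge group is $SU(N)$, with $N_f\ge2$ fundamental quarks of bare mass $m>0$, and $C=(N^2-1)/2N$. The matrices $\gamma_\mu$ and $\gamma_5$ are Hermitian, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. We work on a torus of volume $L^4$. As an ultraviolet cutoff, the gauge field has finitely many Fourier modes. The inequalities below do not depend on $L$ or on this cutoff.

The regulated Dirac operator is
\begin{equation}
D=i\slashed p\,(1+r_\psi)+ig\slashed A,\qquad \rho_k\equiv\sup_p|p|\,r_\psi<\infty .
\end{equation}
Any wave function factor in the regulator is included in $r_\psi\ge0$. Removing the regulator means $\rho_k\to0$. Since $D^\dagger=-D=\gamma_5D\gamma_5$, the propagator $S=(D+m)^{-1}$ has norm at most $1/m$ and obeys
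\begin{equation}\label{basic}
S^\dagger=\gamma_5S\gamma_5,\qquad S+S^\dagger=2mSS^\dagger=2mS^\dagger S .
\end{equation}

Integrating out quarks and ghosts leaves a weight for $A$. Our one dynamical assumption is the following.

\emph{The weight is a probability measure $\langle\cdot\rangle$ with finite second moments, invariant under translations and global color rotations.}

The quark determinant, regularized for instance by Pauli--Villars fields, is positive \cite{VW}. The gluon regulator supplies a positive factor. The regulated ghost determinant is positive if the integral is restricted to the first Gribov region, as in lattice Landau gauge. No other property of the gluon dynamics is used.

The full propagator $G=\langle S\rangle$ is diagonal in momentum and color. Its blocks $G(p)$ are invertible, because their Hermitian part is positive by Eq.~(\ref{basic}). Define $\mathcal T$ by
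\begin{equation}\label{Tdef}
S=G-G\,\mathcal T G,\qquad\langle\mathcal T\rangle=0 .
\end{equation}
Let $A_i$ be linearly independent real components of the gauge field. They have zero mean and covariance $\Delta_{ij}=\langle A_iA_j\rangle$, which is the full gluon propagator. Split off the part of $\mathcal T$ that is linear in $A$:
\begin{equation}\label{split}
\mathcal T=\mathcal T_g+U,\qquad \mathcal T_g=\langle\mathcal TA_i\rangle\,\Delta^{-1}_{ij}A_j .
\end{equation}
Then $\langle UA_i\rangle=0$. The splitting acts on each matrix element separately and commutes with complex conjugation. So Eq.~(\ref{basic}) gives, for the momentum blocks of $U$,
\begin{equation}\label{herm}
U(q,p)=\gamma_5\,U(p,q)^\dagger\gamma_5 .
\end{equation}

The connected functions are generated by $\ln\langle\exp(J_iA_i+\bar\eta S\eta)\rangle$. With $\psi=G\eta$ and $\bar\psi=\bar\eta G$, the terms needed for the fermion-4 vertex are
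\[
\bar\eta G\eta+\tfrac12J_i\Delta_{ij}J_j-J_i\,\bar\psi\langle\mathcal TA_i\rangle\psi
+\tfrac12\langle(\bar\psi\mathcal T\psi)^2\rangle .
\]
Flavor is summed within each bilinear. In the Legendre transform at zero mean gauge field, $J$ is set to its stationary value. This subtracts the one-gluon exchange $\frac12\langle(\bar\psi\mathcal T_g\psi)^2\rangle$. Since $U$ and $\mathcal T_g$ are uncorrelated, the quartic part of the effective average action is exactly
\begin{equation}\label{cov}
\Gamma_4=-\tfrac12\big\langle(\bar\psi U\psi)^2\big\rangle .
\end{equation}

\section{QCD through fermion-4 interactions}\label{sec:QCD}

\subsection{Signs of the couplings}

Take the Hermitian Dirac matrices
\[
1,\quad\gamma_5,\quad\gamma_\mu,\quad i\gamma_\mu\gamma_5,\quad i\gamma_\mu\gamma_\nu\ (\mu<\nu),
\]
labeled $S,P,V,A,T$. Their numbers are $n_X=1,1,4,4,6$. Multiply them by the color matrices $1$ or $t^a$, labeled $1$ or $8$, and put $c_X=1$ or $C$ respectively. This gives 10 families $\Gamma_{X\alpha}$, with
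\[
\gamma_5\Gamma_{X\alpha}\gamma_5=\eta_X\Gamma_{X\alpha},\qquad
\eta_X=\begin{cases}+1&S,P,T,\\-1&V,A.\end{cases}
\]
The operators $O_X=\sum_\alpha(\bar\psi\Gamma_{X\alpha}\psi)^2$ form a Fierz-complete basis of the pointlike interactions invariant under rotations, parity, color and $U(N_f)_V$. Operators with flavor exchange are their Fierz transforms.

For a pointlike vertex we write
\begin{equation}\label{pointlike}
\Gamma_4=-\tfrac12\sum_X\eta_X\lambda_X\int O_X .
\end{equation}
For the exact vertex, let one flavor scatter from $q$ to $p$ and a second flavor from $p$ to $q$. The same projection on $O_X$ then defines $\lambda_X(p,q)$.

Expand $U=\sum u_{X\alpha}\Gamma_{X\alpha}$. By Eq.~(\ref{cov}), $\eta_X\lambda_X(p,q)$ is the average over $\alpha$ of $L^4\langle u_{X\alpha}(p,q)u_{X\alpha}(q,p)\rangle$. By Eq.~(\ref{herm}), $u_{X\alpha}(q,p)=\eta_X\,u_{X\alpha}(p,q)^*$. We have proved:

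\medskip\noindent\textbf{Result 1.} \emph{For all $g$, $m$, $k$, $p$ and $q$, and in each of the 10 channels,}
\begin{equation}\label{signs}
\lambda_X(p,q)=L^4\ \underset{\alpha}{\rm avg}\ \big\langle|u_{X\alpha}(p,q)|^2\big\rangle\ \ge\ 0 .
\end{equation}

Renormalization multiplies $\lambda_X$ by a positive number. So the signs survive the pointlike, chiral, infinite-volume and continuum limits whenever these exist.

\subsection{Flow of the mass}

Following \cite{LL}, we close two legs of the pointlike vertex (\ref{pointlike}) with the regulated propagator. Let $P=l^2(1+r_\psi)^2$, and let $\tilde\partial_t$ be $k\partial_k$ acting on the regulator only. The exchange contraction has weight $-\eta_Xn_Xc_X$. The closed loop contributes only for $X=S1$, with weight $4NN_f$. Thus
\begin{equation}\label{mflow}
\partial_tm_k\big|_{4}=W\,\tilde\partial_t\!\int_l\frac{m_k}{P+m_k^2},
\end{equation}
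where
\begin{align}\label{W}
W={}&(4NN_f-1)\lambda_{S1}+4(\lambda_{V1}+\lambda_{A1})\nonumber\\
&+4C(\lambda_{V8}+\lambda_{A8})-\lambda_{P1}-6\lambda_{T1}\nonumber\\
&-C(\lambda_{S8}+\lambda_{P8}+6\lambda_{T8}).
\end{align}
Since $P$ grows with $k$, a positive $W$ increases the mass toward the infrared.

By Result 1, the kinds $S1,V1,A1,V8,A8$ always generate mass in Eq.~(\ref{mflow}). The kinds $S8,P1,P8,T1,T8$ always degenerate it. This holds with the exact couplings inserted, and not only with their one-loop values.

If the vertex is invariant under $U(N_f)_L\times U(N_f)_R$, the $S$, $P$ and $T$ couplings vanish. The remaining 4 kinds all generate mass.

\subsection{Flow of the couplings in the chiral limit}

The chirally symmetric couplings are usually called $\lambda_-,\lambda_+,\lambda_\sigma,\lambda_{VA}$ \cite{GJ}. A Fierz transformation (appendix, part 2) gives
\begin{align}\label{dictionary}
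k^2\lambda_{V8}&=\lambda_\sigma-2\lambda_{VA},\qquad
k^2\lambda_{A8}=\lambda_\sigma+2\lambda_{VA},\nonumber\\
k^2\lambda_{V1}&=-\lambda_--\lambda_++k^2\lambda_{V8}/2N,\nonumber\\
k^2\lambda_{A1}&=\lambda_--\lambda_++k^2\lambda_{A8}/2N .
\end{align}
In the exact theory all four combinations are nonnegative. In particular $\lambda_\sigma\ge2|\lambda_{VA}|$.

We now turn to the truncated Landau-gauge flow of \cite{GJW,GJ}, with anomalous dimensions neglected. We take $(1+r_\psi)^2=1+r_A$ as in \cite{LL}, and assume that $f=1/(1+r_A)$ increases from 0 to 1 as a function of $z=l^2/k^2$. The threshold integrals are
\[
l_1=\int z\,df,\quad l_{11}=\int d(f^2)=1,\quad l_{12}=\int\frac{d(f^3)}{z},
\]
and are assumed finite. By the Cauchy--Schwarz inequality,
\begin{equation}
\kappa\equiv l_1l_{12}\ge3\Big(\int f\,df\Big)^2=\frac34 .
\end{equation}
Equality holds for the optimized regulator $f=\min(z,1)$ \cite{Litim}.

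Put $x=N_f/N$, $\epsilon=1/N^2$, $\delta=1-4\epsilon$ and $H=Ng^2/8\pi^2$. Define $y=(a,b,c,d)$ by
\[
y=\frac{l_1k^2}{4\pi^2}\Big(\frac N2\lambda_{V8},\frac N2\lambda_{A8},N^2\lambda_{V1},N^2\lambda_{A1}\Big).
\]
A dot denotes $d/d\tau$ with $\tau=-\ln k$. The equations of \cite{GJ} become $\dot y=F(y)$, with
\begin{align}
F_a={}&-2a+(x+\tfrac54-\epsilon)a^2+\tfrac54b^2+(\tfrac32-5\epsilon)ab\nonumber\\
&+\epsilon(ac+2ad+3bc)\nonumber\\
&+H(\tfrac32a+\tfrac32\delta b+3\epsilon d)+\tfrac38\kappa H^2,\label{Fa}\\
F_b={}&-2b+(\tfrac34-2\epsilon-x)b^2+\tfrac34\delta a^2+(\tfrac52-\epsilon)ab\nonumber\\
&+\epsilon(bc+2bd+3ac)\nonumber\\
&+H(\tfrac32\delta a+\tfrac32b+3\epsilon c)+\tfrac34\delta\kappa H^2,\\
F_c={}&-2c+(x+\epsilon)c^2+2\epsilon cd\nonumber\\
&+(1-\epsilon)[c(a-b)+3b(a+H)],\\
F_d={}&-2d-(x-\tfrac\epsilon2)d^2+\epsilon cd+\tfrac32\epsilon c^2+(1-\epsilon)d(a-b)\nonumber\\
&+\tfrac32(1-\epsilon)(a^2+b^2+2aH+\kappa H^2).\label{Fd}
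\end{align}
Equation (\ref{mflow}) and one-gluon exchange give the mass anomalous dimension $\gamma_m=-\partial_t\ln m_k$:
\begin{equation}\label{gamma}
\gamma_m=\tfrac32(1-\epsilon)H+2(1-\epsilon)(a+b)+2\epsilon(c+d).
\end{equation}

\section{Mass generation and degeneration}\label{sec:mass}

\subsection{Net effect at two loops}

First we stay at the order of \cite{LL}. Let the gluon propagator be $[\delta_{\mu\nu}-(1-\xi)\hat l_\mu\hat l_\nu]/P$ with $\xi\ge0$. The two box diagrams (appendix, part 1) give
\begin{align}\label{W2}
W&=g^4C\int_l\frac{w_0P+w_1m^2}{P^2(P+m^2)^2},\\
w_0&=\tfrac N2(3+\xi)^2-\tfrac6N,\nonumber\\
w_1&=(4N_f+\tfrac1N)(3+\xi^2)-\tfrac N2(3+\xi)^2 .\nonumber
\end{align}
Here $w_0>0$ for $N\ge2$. The inequality $(3+\xi)^2\le4(3+\xi^2)$ shows that $w_1>0$ for $2N_f\ge N$.

\medskip\noindent\textbf{Result 2.} \emph{If $2N_f\ge N$, the net two-loop effect in Eq.~(\ref{mflow}) is mass generation, for every mass, regulator and covariant gauge.}
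\medskip

At $\xi=1$ we have $w_1=16N_f-8C-4N$. This agrees with the sum of the terms $i=1,3,5$ in \cite{LL}. The opposite conclusion was reached there by substituting $m^2=-m^2_{\rm phys.}$. In their convention, however, $(\slashed p+m)(-\slashed p+m)=p^2+m^2$, so $m$ is already the physical mass.

Our $w_0$ differs from theirs at relative order $1/N^2$. At $\xi=0$ it is confirmed by the $H^2$ terms of Eqs.~(\ref{Fa})--(\ref{gamma}).

\subsection{Exact net effect}

Insert Eq.~(\ref{Tdef}) into the second identity of Eq.~(\ref{basic}) and average. Then multiply by $G^{-1}$ on the left and by $G^{-1\dagger}$ on the right. The cross terms between $\mathcal T_g$ and $U$ vanish, so
\begin{equation}\label{optical}
\frac{G^{-1}+G^{-1\dagger}}{2m}=1+\langle\mathcal T_gGG^\dagger\mathcal T_g^\dagger\rangle+\langle UGG^\dagger U^\dagger\rangle .
\end{equation}
Both averages are positive semidefinite. Before the splitting, this is the axial Ward identity at zero momentum. The same algebra gives the Ward identity of disordered electrons \cite{VoWo}.

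For the rest of this subsection we use the form required by Euclidean invariance and parity,
\begin{equation}\label{form}
G^{-1}(p)=i\slashed K(p)+B(p),
\end{equation}
with $K_\mu$ real and odd, and $B$ real and even. The regulator is included in $K_\mu$. Equation (\ref{form}) omits only rotation-violating artifacts of the torus, and Eqs.~(\ref{signs}) and (\ref{optical}) do not rely on it.

Now $GG^\dagger=1/(K^2+B^2)$. Let
\[
\Lambda_g(p,q)=\frac{L^4}{4N}\big\langle{\rm tr}\,\mathcal T_g(p,q)\mathcal T_g(p,q)^\dagger\big\rangle\ge0 .
\]
This is one-gluon exchange with full vertices and the full gluon propagator. The trace of Eq.~(\ref{optical}), with Eq.~(\ref{signs}), is the sum rule
\begin{equation}\label{sumrule}
\frac{B(p)}m=1+\int_q\frac{\Lambda_g(p,q)+\sum_Xn_Xc_X\lambda_X(p,q)}{K(q)^2+B(q)^2}.
\end{equation}
Equation (\ref{mflow}) describes one step of the flow in the pointlike approximation. Equation (\ref{sumrule}) gives the accumulated mass with no approximation, and here all 10 kinds enter with a plus sign.

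To control the physical mass we must also bound $K$. Put $D_\pm=e^{\mp ip\cdot X}De^{\pm ip\cdot X}$, where $X$ is the position operator, and $S_\pm=(D_\pm+m)^{-1}$. The gauge field cancels in $D_+-D_-$, so
\[
\|D_+-D_-\|\le2(|p|+\rho_k).
\]
For normalized constant spinors $\chi,\chi'$, the resolvent identity gives
\[
\chi^\dagger[G(p)-G(-p)]\chi'=\big\langle\big(S_+^\dagger\chi,(D_--D_+)S_-\chi'\big)\big\rangle .
\]
By Eq.~(\ref{basic}),
\[
\langle\|S_+^\dagger\chi\|^2\rangle=\langle\|S_-\chi'\|^2\rangle=\frac{B}{m(K^2+B^2)} .
\]
The matrix $G(p)-G(-p)$ has norm $2|K|/(K^2+B^2)$. The Cauchy--Schwarz inequality therefore yields $|K|\le(|p|+\rho_k)B/m$.

\medskip\noindent\textbf{Result 3.} \emph{The fermion-4 interactions contribute nonnegatively to the exact sum rule (\ref{sumrule}). For all $g$, $m$, $k$ and $p$,}
\begin{equation}\label{massbound}
B(p)\ge m,\qquad\frac{B(p)}{|K(p)|}\ge\frac m{|p|+\rho_k}.
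\end{equation}
\emph{At $k=0$ the mass function $M=|p|B/|K|$ obeys $M(p)\ge m$ at every momentum.}
\medskip

In the ansatz of \cite{LL}, the ratio $B/|K|$ at $|p|=k$ is at most the dimensionless mass $\tilde m_k$. Hence $\tilde m_k\ge m/(k+\rho_k)$, which diverges as the regulator is removed. So no trajectory with $m>0$ can end at a fixed point with finite $\tilde m$, whatever the value of $N_f$.

\subsection{Flow patterns}

We return to Eqs.~(\ref{Fa})--(\ref{Fd}), with $N\ge3$, $N_f\ge2$ and $\kappa\ge3/4$. Consider the convex region
\[
\mathcal R=\{0\le b\le2a,\quad0\le c\le a,\quad d\ge0\},
\]
which contains the origin. Introduce
\[
\hat d=d+\theta b,\qquad\theta=\frac{1-\epsilon}{2x},
\]
and write $y\preceq y'$ if each of $a,b,c,\hat d$ is at most its primed value. Two facts are proved in part 3 of the appendix.

(A) For any continuous $H(\tau)\ge0$, no flow leaves $\mathcal R$ toward the infrared. In particular the truncation respects Result 1.

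(B) In the coordinates $(a,b,c,\hat d)$, all off-diagonal entries of the Jacobian of $F$ are nonnegative on $\mathcal R$. Each component of $F$ is nondecreasing in $H$ and $\kappa$.

Such a system is called monotone, and we use the standard comparison argument for it \cite{Smith}. The difference of two flows obeys a linear equation whose matrix is the Jacobian averaged over the segment joining them. By (B), this equation preserves nonnegative components. So the order $\preceq$ between two flows persists, also when the upper flow has the larger $H$ or $\kappa$.

\emph{Two alternatives.} Let $H$ be constant. The flow from the origin is increasing, because $F(0)\succeq0$ and $\dot y$ obeys the linearized equation. On $\mathcal R$ we have $F_a\ge a(a-2)$, so $a$ diverges at finite $\tau$ once it exceeds 2. If $a\le2$ at all times, then $b$ and $c$ are bounded, and so is $d$ because of the term $-(x-\epsilon/2)d^2$. The flow then converges to a fixed point $y_*(H)$.

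\emph{The threshold.} If some $\bar y\in\mathcal R$ has $F(\bar y)\preceq0$, the flow from the origin stays below $\bar y$ and converges. Thus $y_*(H)$ is the least fixed point in $\mathcal R$. A fixed point for one value of $H$ or $\kappa$ serves as $\bar y$ for all smaller values. So fixed points exist for an interval of $H$ that starts at 0. The interval is closed, since the fixed points obey the bounds just given. Call its endpoint $H_c$.

\emph{Bounds.} A zero of $F_a$ in $\mathcal R$ requires
\[
(x+\tfrac54-\epsilon)a^2-(2-\tfrac32H)a+\tfrac38\kappa H^2\le0 .
\]
Conversely, at $\bar y=(s,s,s,2s)$ each of $F_a,F_b,F_c,F_d/2$ is at most
\[
(x+4+2\epsilon)s^2-(2-3H)s+\tfrac34\kappa H^2 .
\]
The two discriminants give
\begin{align}\label{bounds}
H_c&\ge\frac2{3+\sqrt{3\kappa(x+4+2\epsilon)}},\nonumber\\
H_c&\le\frac4{3+\sqrt{6\kappa(x+\frac54-\epsilon)}}.
\end{align}

\emph{Running coupling.} Let $H(\tau)\le H_*\le H_c$ and $H(\tau)\to H_*$. The flow from the origin stays below $y_*(H_*)$. For each $H'<H_*$ it eventually lies above a flow that converges to $y_*(H')$. As $H'\uparrow H_*$, the points $y_*(H')$ increase to a fixed point below $y_*(H_*)$, which must be $y_*(H_*)$ itself. So the flow converges to $y_*(H_*)$. If instead $H(\tau)$ eventually stays above some $H'>H_c$, the flow lies above a divergent one.

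\emph{The critical point.} At $y_*(H_c)$ the Jacobian is irreducible, since the off-diagonal entries in the row and column of $a$ are positive. By the Perron--Frobenius theorem it has a simple real eigenvalue $\sigma$ with a positive left eigenvector $\ell$. All other eigenvalues have smaller real part.

If $\sigma<0$, the flow from the origin would still converge for $H$ slightly above $H_c$, which is impossible. If $\sigma>0$, put $\zeta=\ell\cdot(y_*-y)>0$. It obeys $\dot\zeta=\sigma\zeta+O(\zeta^2)$ and could not tend to zero. Hence $\sigma=0$. Collecting these statements, we have:

\medskip\noindent\textbf{Result 4.} \emph{For all $N\ge3$, $N_f\ge2$ and $\kappa\ge3/4$, the Fierz-complete pointlike flow has a single critical coupling $H_c$, which obeys Eq.~(\ref{bounds}).}

\emph{(i) If $H(\tau)$ tends from below to $H_*\le H_c$, the flow from the origin converges to the least fixed point in $\mathcal R$.}

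\emph{(ii) If $\liminf H(\tau)>H_c$, every flow in $\mathcal R$ diverges at a finite scale.}

\emph{(iii) At $H_c$ exactly one fermion-4 direction is marginal, and the other three are irrelevant.}

\emph{(iv) $H_c$ is nonincreasing in $\kappa$. So no regulator of the class considered has a larger $H_c$ than the optimized one.}
\medskip

The fermion-4 part of Eq.~(\ref{gamma}) is a positive combination of $a,b,c,\hat d$, because $\theta\epsilon<1-\epsilon$. At constant $H$ it is therefore positive and increasing along the flow from the origin.

For $N=3$, let $\alpha_c=2\pi H_c/3$. Part 4 of the appendix and Eq.~(\ref{bounds}) give
\begin{equation}\label{su3}
\begin{array}{lll}
\alpha_c<0.880,&9\le N_f\le12,&\kappa\ge3/4,\\
\alpha_c>0.774,&10\le N_f\le12,&\kappa=3/4,\\
\alpha_c>0.54,&13\le N_f\le16,&\kappa=3/4 .
\end{array}
\end{equation}
As in \cite{GJ}, we take the running coupling from perturbation theory. The four-loop $\overline{\rm MS}$ fixed points are $1.07$, $0.76$, $0.58$ and $0.47$ for $N_f=9,10,11,12$, and they are below $0.34$ for $13\le N_f\le16$ \cite{RS}.

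With this input the flow for $N_f=9$ diverges for every regulator in the class. For $10\le N_f\le16$ it converges with the optimized regulator. With the two-loop coupling, the fixed points are $1.23$ at $N_f=11$ and $0.754$ at $N_f=12$, and the edge lies between these two. The conformal window is thus obtained without numerical integration.

\section{Conclusion}\label{sec:conclusion}

For a positive measure, the exact fermion-4 vertex of QCD is a covariance, and its 10 couplings have fixed signs. In the pointlike flow 5 kinds generate mass and 5 kinds degenerate it. In the exact sum rule all 10 generate it. The mass function never falls below the bare mass, and there is no infrared fixed point at finite dimensionless mass. In the chiral limit the Fierz-complete pointlike flow is monotone, and its global pattern follows for all $N\ge3$ and $N_f\ge2$.

The scope of these statements differs. Results 1 and 3 involve no truncation, but they assume positivity. Equation (\ref{massbound}) contains the bare mass, so it constrains flows that start at a finite cutoff and becomes empty when that cutoff is removed. The signs (\ref{signs}) remain informative in that limit.

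Result 4 concerns the pointlike truncation with the gauge coupling as an input. It does not locate the edge of the window in QCD itself, and the larger truncation of \cite{PG} finds a different flavor dependence. Result 1 does apply to the vertex that such truncations approximate. For example, \cite{PG} reports a many-flavor branch on which the $(V-A)^{\rm adj}$ coupling diverges. Such a branch can describe a theory with positive measure only if the total scalar coupling diverges as well, so that $\lambda_\sigma\ge2|\lambda_{VA}|$.

\appendix
\section{Some details}

\subsection{The boxes}

At lowest order, $U(0,0)$ is
\[
g^2L^{-4}\sum_l\slashed A(-l)\,\frac{m-i\slashed l(1+r_\psi)}{P+m^2}\,\slashed A(l)
\]
minus its mean, with $A$ Gaussian. Equation (\ref{W}) can be written as
\[
W=4NN_f\lambda_{S1}-\frac{L^4}{4N}\langle{\rm tr}\,U^2\rangle .
\]
Take $l$ along the fourth axis. The gluon tensor then has eigenvalues $e_\mu=(1,1,1,\xi)$. With $s_{\mu\nu}=2\delta_{\mu\nu}-1$, the crossed contraction needs
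\begin{gather*}
\sum e_\mu e_\nu s_{\mu\nu}=\xi^2-6\xi-3,\\
\sum e_\mu e_\nu s_{\mu\nu}s_{\mu4}s_{\nu4}=\xi^2+6\xi-3,
\end{gather*}
and $t^at^bt^at^b=-C/2N$. Omit the common factor $g^4\int_lP^{-2}(P+m^2)^{-2}$. The closed loop, the uncrossed contraction and the crossed contraction contribute to $W$, respectively,
\begin{gather*}
4N_fC(3+\xi^2)m^2,\qquad C^2(3+\xi)^2(P-m^2),\\
\frac C{2N}\big[(\xi^2-6\xi-3)m^2+(\xi^2+6\xi-3)P\big].
\end{gather*}
Their sum is Eq.~(\ref{W2}).

\subsection{The change of basis}

The quartic action of \cite{GJ} is one half of
\begin{multline*}
\lambda_-(V-A)+\lambda_+(V+A)+\lambda_\sigma(S-P)\\
+\lambda_{VA}\big[2(V-A)^{\rm adj}+\tfrac1N(V-A)\big],
\end{multline*}
divided by $k^2$. Here $(V\mp A)=O_{V1}\mp O_{A1}$ and $(V\mp A)^{\rm adj}=O_{V8}\mp O_{A8}$. The Fierz identity is
\[
(S-P)=-(V+A)^{\rm adj}-\tfrac1{2N}(V+A).
\]
Their kinetic term differs from ours by a factor $i$, which reverses the sign of every quartic term. This gives Eq.~(\ref{dictionary}).

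With $u_i=l_1\lambda_i/4\pi^2$, $u_v\equiv u_{VA}$ and $h=H/N$, Eqs.~(8)--(11) of \cite{GJ} read
\begin{align*}
\dot u_-={}&-2u_-+3h(\tfrac1Nu_--u_v)+\tfrac{\kappa h^2}{16}(9+12\epsilon)\\
&-NN_f(u_-^2+u_+^2)+u_-^2-2(N+N_f)u_-u_v\\
&+N_fu_+u_\sigma+2u_v^2,\\
\dot u_+={}&-2u_+-\tfrac3Nhu_+-\tfrac{\kappa h^2}{16}(3+12\epsilon)-3u_+^2\\
&-2(NN_f+1)u_-u_+-2(N+N_f)u_+u_v\\
&+N_fu_-u_\sigma+u_vu_\sigma+\tfrac14u_\sigma^2,\\
\dot u_\sigma={}&-2u_\sigma+6h(Cu_\sigma-u_+)+\tfrac{\kappa h^2}8(9N-\tfrac{24}N)\\
&+2u_\sigma(Nu_\sigma-u_--N_fu_v-3u_+),\\
\dot u_v={}&-2u_v+3h(\tfrac1Nu_v-u_-)+\tfrac{\kappa h^2}{16}(3N-\tfrac{24}N)\\
&-(N+N_f)u_v^2+4u_-u_v-\tfrac14N_fu_\sigma^2 .
\end{align*}
Equations (\ref{Fa})--(\ref{Fd}) follow on substituting
\begin{gather*}
u_\sigma=(a+b)/N,\qquad u_v=(b-a)/2N,\\
u_-+u_+=\epsilon(a-c),\qquad u_--u_+=\epsilon(d-b).
\end{gather*}

\subsection{Proof of (A) and (B)}

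We use $\epsilon\le1/9$, $\delta\ge5/9$, and $\omega\equiv\theta\epsilon\le1/(2NN_f)<1/6$.

For (A) it suffices that $F$ does not point outward on any face of $\mathcal R$. On the faces $b=0$, $c=0$ and $d=0$, every remaining term of $F_b$, $F_c$ and $F_d$, respectively, is nonnegative. On the face $b=2a$,
\begin{align*}
2F_a-F_b={}&(6x+\tfrac{15}2+\tfrac94\delta)a^2+9\epsilon ac+3\epsilon\kappa H^2\\
&+H(\tfrac92\delta a+6\epsilon d-3\epsilon c),
\end{align*}
which is nonnegative because $c\le a$.

On the face $c=a$, put $w=b-a\le b/2$. Then
\[
F_a-F_c=\tfrac14w^2+b^2-\tfrac32Hw+3\epsilon H(d-b)+\tfrac38\kappa H^2 .
\]
Using $\frac14w^2\ge\frac18Hw-\frac1{64}H^2$ and $\kappa\ge\frac34$, we find
\[
F_a-F_c\ge b^2-\tfrac{49}{48}Hb+\tfrac{17}{64}H^2\ge0,
\]
since $(49/48)^2<17/16$. This proves (A).

For (B), note that $F_{\hat d}=F_d+\theta F_b$. The derivative in $b$ at fixed $\hat d$ is $\partial_b'=\partial_b-\theta\partial_d$, and the other derivatives are unchanged. The off-diagonal derivatives of $F_a,\dots,F_d$ in $a$, $c$ and $d$ are polynomials with nonnegative coefficients. So are the derivatives in $H$ and $\kappa$. The three remaining entries are
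\begin{align*}
\partial_b'F_a={}&\tfrac52b+(\tfrac32-5\epsilon-2\omega)a+3\epsilon c+(\tfrac32\delta-3\omega)H,\\
\partial_b'F_c={}&(1-\epsilon)(3a+3H-c)-2\omega c,\\
\partial_b'F_{\hat d}={}&(1-\epsilon)(3b-d)+2\theta x(d-b)\\
&+\theta\big[\tfrac32a+(\tfrac52-5\epsilon-2\omega)b+\epsilon d+\tfrac32H\big].
\end{align*}
The first is nonnegative by the bounds on $\epsilon$, $\delta$ and $\omega$. The second is nonnegative because $c\le a$. In the third, $2\theta x=1-\epsilon$, so its first line equals $2(1-\epsilon)b$. This cancellation is the reason for the choice of $\theta$, and it proves (B).

\subsection{Bounds for three colors}

For the lower bound take $\kappa=3/4$, $H=0.37$ and
\[
\bar y=(0.1,\ 0.065,\ 0.05,\ 0.115)\in\mathcal R .
\]
On $10/3\le x\le4$, the components $F_a,F_c$ are largest at $x=4$, and $F_b,F_d$ are largest at $x=10/3$. Substitution gives
\begin{gather*}
F_a<-0.004,\qquad F_b<-0.002,\\
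F_c<-0.005,\qquad F_d<-0.014 .
\end{gather*}
Hence $H_c\ge0.37$.

For the upper bound, suppose that $\mathcal R$ contains a fixed point at $H=0.42$, with $3\le x\le4$ and $\kappa\ge3/4$. Drop nonnegative terms, and use $\frac43b^2-\frac89bd\ge-\frac4{27}d^2$ in $F_d$. This gives
\begin{align*}
0\ge{}&-1.37b-\tfrac{125}{36}b^2+\tfrac{43}{18}ab+\tfrac5{12}a^2\\
&+0.35a+0.055125,\\
0\ge{}&-2d-4.1d^2+\tfrac43a^2+1.12a+0.1764 .
\end{align*}
The right sides are concave in $b$ and in $d$, respectively, and positive at $b=0$ and $d=0$. At $b=0.035+0.3a$ the first exceeds $0.0029-0.051a+0.82a^2>0$. At $d=0.075+0.4a$ the second exceeds $0.003+0.07a+0.67a^2>0$. Therefore
\[
b>0.035+0.3a,\qquad d>0.075+0.4a .
\]
Insert these into
\begin{align*}
F_a\ge{}&-1.37a+\tfrac{149}{36}a^2+\tfrac54b^2+\tfrac{17}{18}ab+\tfrac29ad\\
&+0.35b+0.14d+0.0496 .
\end{align*}
We get $F_a>0.0738-1.134a+4.62a^2$. This quadratic has negative discriminant, so $F_a>0$, a contradiction. Hence $H_c<0.42$.

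\begin{thebibliography}{99}
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B \textbf{301}, 90 (1993).
\bibitem{LL} M.-F. Li and M. Luo, \emph{Intermediate effective interactions and dynamical fermion mass generation of QCD}, arXiv preprint (May 2013).
\bibitem{GJW} H. Gies, J. Jaeckel and C. Wetterich, Phys. Rev. D \textbf{69}, 105008 (2004).
\bibitem{GJ} H. Gies and J. Jaeckel, Eur. Phys. J. C \textbf{46}, 433 (2006), hep-ph/0507171.
\bibitem{BFG} J. Braun, C. S. Fischer and H. Gies, arXiv:1012.4279.
\bibitem{KT} Y. Kusafuka and H. Terao, arXiv:1104.3606.
\bibitem{FHPT} W.-j. Fu, C. Huang, J. M. Pawlowski and Y.-y. Tan, arXiv:2209.13120; arXiv:2401.07638.
\bibitem{Wang} Z.-n. Wang, L.-j. Zhou, C. Huang, R. Wen, S. Yin and W.-j. Fu, arXiv:2607.07354.
\bibitem{GPP} F. Goertz, \'A. Pastor-Guti\'errez and J. M. Pawlowski, arXiv:2412.12254.
\bibitem{PG} \'A. Pastor-Guti\'errez, arXiv:2608.23674.
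\bibitem{Weingarten} D. Weingarten, Phys. Rev. Lett. \textbf{51}, 1830 (1983).
\bibitem{VW} C. Vafa and E. Witten, Nucl. Phys. B \textbf{234}, 173 (1984).
\bibitem{NL} S. Nussinov and M. A. Lampert, Phys. Rep. \textbf{362}, 193 (2002).
\bibitem{LT} D. Lee and R. Thomson, \emph{Mass inequality for the quark propagator}, hep-ph/0506088.
\bibitem{Ludwig} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B \textbf{50}, 7526 (1994).
\bibitem{Litim} D. F. Litim, Phys. Rev. D \textbf{64}, 105007 (2001).
\bibitem{VoWo} D. Vollhardt and P. W\"olfle, Phys. Rev. B \textbf{22}, 4666 (1980).
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American Mathematical Society, 1995).
\bibitem{RS} T. A. Ryttov and R. Shrock, Phys. Rev. D \textbf{83}, 056011 (2011).
\end{thebibliography}

\end{document}
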